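\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\Og}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ug}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Symn}{\mathfrak{S}_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The $\Og(d)$-invariant quantum spin system on the complete graph:\\ free energy, phases and Gibbs states for every spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the free energy of the general $\Og(d)$-invariant pair interaction on the complete graph when the coupling of the contraction operator is negative. Ryan obtained this for $d=2$ and $d=3$ and left $d\geq 4$ open.

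For every $d\geq4$ we show that there are exactly four types of equilibrium states in this regime, and we identify their symmetry groups. All four occur along a single temperature ray.

We also locate a line of continuous phase transitions. It extends to a tricritical point if and only if $d\leq 8$.
\end{abstract}

\section{Introduction}

We settle the case left open in Ryan's work~\cite{Ryan} on quantum spin systems on the complete graph that are invariant under the orthogonal group. Our main results are a formula for the free energy and a classification of the equilibrium states, for every spin.

Let $V=\mathbb{C}^d$, where $d=2S+1$ for spin $S$. The operators on $V\otimes V$ commuting with $\Og(d)$ are spanned by the identity, the transposition $T$ and the contraction $Q$,
\[
T=\sum_{p,q}E_{pq}\otimes E_{qp},\qquad Q=\sum_{p,q}E_{pq}\otimes E_{pq},
\]
where the $E_{pq}$ are the matrix units. Up to an additive constant, the general invariant pair interaction on the complete graph with $n$ vertices is therefore
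\[
H_n=-\frac1n\sum_{1\leq i<j\leq n}\big(L_1T_{ij}+L_2Q_{ij}\big),\qquad L_1,L_2\in\mathbb{R},
\]
acting on $V^{\otimes n}$. We absorb the inverse temperature into $L_1$ and $L_2$. The partition function is $Z_n=\tr e^{-H_n}$, and we call $\Phi=\lim_{n\to\infty}\frac1n\log Z_n$ the \emph{free energy}.

Ryan computed $\Phi$ for all $d$ when $L_2\geq0$. For $L_2<0$ his approach requires information on the restriction of irreducible representations from $\GL(d)$ to $\Og(d)$, and he carried it out for $d=2$ and $d=3$.

Our solution has two parts. In the first (Theorem~\ref{TheoFree}) we use only one constituent of each restriction, the one with the largest Casimir eigenvalue. For $L_2\leq0$ and all $d$ this gives
\[
\Phi=\max_{x}\Big(\frac{L_1}{2}\sum_{i=1}^dx_i^2+\frac{L_2}{2}\sum_{i=1}^dx_ix_{d+1-i}-\sum_{i=1}^dx_i\log x_i\Big),
\]
where $x$ runs over all probability vectors. The second part (Theorem~\ref{TheoTypes}) classifies the maximizers. It groups the coordinates into pairs $(x_i,x_{d+1-i})$ and shows that at most one pair differs from the others.

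Several special cases have been studied before. The spin $\frac12$ Heisenberg model was solved by T\'oth~\cite{Toth} and Penrose~\cite{Penrose}, and the case $L_2=0$ for all $d$ by Bj\"ornberg~\cite{Bjornberg}. Bj\"ornberg, Fr\"ohlich and Ueltschi~\cite{BFU} studied symmetry breaking in related models. Our first part follows the method of~\cite{Bjornberg} and~\cite{Ryan}. The same branching problem appears in the work of Solymos, Jakab and Zimbor\'as~\cite{SJZ} on the extendibility of $\Og(d)$-invariant states. Moreover, Fannes, Spohn and Verbeure~\cite{FSV} proved a variational principle over density matrices for arbitrary mean field pair interactions. Together with a trace inequality it gives a second derivation of the formula above, and we use it to describe the Gibbs states. It does not say what the maximizers are, which is the main subject of this paper.

The classification has the following consequences for $d\geq4$. We write $m=\lfloor d/2\rfloor$.

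For $L_2<0$ the symmetry group of an equilibrium state is one of
\[
\Og(d),\qquad \Ug(m)\times\Og(d-2m),\qquad \Ug(1)\times\Ug(m-1)\times\Og(d-2m),\qquad \Ug(1)\times\Og(d-2)
\]
(see Theorem~\ref{TheoGibbs}). If $L_1/|L_2|$ is small and positive, they all appear, in this order, as the temperature is lowered (see Theorem~\ref{TheoRay}). This has no counterpart for $d\leq3$, where there is only one pair of coordinates.

For $L_1\leq0$ we evaluate the free energy in terms of the root of a single equation (see Theorem~\ref{TheoExplicit}).

There is a line of continuous transitions at $L_1-L_2=d$. For $d\leq8$ it ends at
\[
(L_1,L_2)=\Big(\frac{d+6}{4},\frac{6-3d}{4}\Big),
\]
whereas for $d\geq9$ it ends before reaching this point (see Theorem~\ref{TheoTri}). The discontinuous transitions are determined by a maximization in at most two variables; we do not give their location in closed form.

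\section{Background}
\label{SectionBackground}

Throughout, $m=\lfloor d/2\rfloor$ and $i'=d+1-i$. We use the parameters
\[
a=L_1+L_2,\qquad b=L_1-L_2,
\]
so that $L_2<0$ is equivalent to $a<b$. Constants in $O(\cdot)$ depend only on $d$, $L_1$ and $L_2$. The facts from representation theory that we use are standard; see Goodman and Wallach~\cite{GW}.

\subsection{Schur-Weyl duality}

As a representation of $\GL(d)\times\Symn$,
\[
V^{\otimes n}\cong\bigoplus_{\substack{\lambda\vdash n\\ \ell(\lambda)\leq d}}V(\lambda)\otimes S(\lambda),
\]
where $V(\lambda)$ is irreducible with highest weight $\lambda$ and $S(\lambda)$ is a Specht module. On the summand indexed by $\lambda$, the operator $\sum_{i<j}T_{ij}$ is multiplication by the sum of the contents,
\[
c(\lambda)=\frac12\sum_{i=1}^d\lambda_i(\lambda_i-2i+1).
\]
With $l_i=\lambda_i+d-i$, the dimension formulas read
\[
\dim V(\lambda)=\prod_{i<j}\frac{l_i-l_j}{j-i},\qquad \dim S(\lambda)=\frac{n!}{\prod_il_i!}\prod_{i<j}(l_i-l_j).
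\]
Together with Stirling's formula they give, uniformly in $\lambda$,
\begin{equation}
\label{eqDim}
\log\dim V(\lambda)=O(\log n),\qquad \log\dim S(\lambda)=-\sum_{i=1}^d\lambda_i\log\frac{\lambda_i}{n}+O(\log n).
\end{equation}

\subsection{The Casimir Operator}

Let $X_{pq}=E_{pq}-E_{qp}$, and let $C=-\sum_{p<q}X_{pq}^2$ be the Casimir element of $\mathfrak{so}_d$. On the irreducible representation with highest weight $\mu=(\mu_1,\dots,\mu_m)$ it acts by
\[
\kappa(\mu)=\sum_{i=1}^m\mu_i(\mu_i+d-2i).
\]
For even $d$ the entry $\mu_m$ may be negative, but $\kappa(\mu)$ does not depend on its sign.

A direct computation gives $C=d-1$ on $V$, and $-\sum_{p<q}X_{pq}\otimes X_{pq}=T-Q$. Thus on $V^{\otimes n}$ we have $C=(d-1)n+2\sum_{i<j}(T_{ij}-Q_{ij})$, and
\begin{equation}
\label{eqHam}
-nH_n=a\sum_{i<j}T_{ij}-\frac{L_2}{2}\big(C-(d-1)n\big).
\end{equation}

\subsection{Gibbs States}

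The \emph{Gibbs state} is the density matrix $e^{-H_n}/Z_n$. A sequence of such states \emph{converges} if, for every $r$, its restrictions to the first $r$ tensor factors converge. The following result is proved in~\cite{FSV}; see also Raggio and Werner~\cite{RW}. We need it only in Section~\ref{SubGibbs}.

\begin{theorem}[Fannes, Spohn and Verbeure]
\label{TheoFSV}
Let $K$ be a Hermitian operator on $V\otimes V$ that commutes with $T$. Every limit point of the Gibbs states of $-\frac1n\sum_{i<j}K_{ij}$ has the form $\int\rho^{\otimes\infty}\,d\nu(\rho)$, where the probability measure $\nu$ is supported on the density matrices $\rho$ on $V$ that maximize
\[
\mathcal{F}(\rho)=\tfrac12\tr\big(K(\rho\otimes\rho)\big)-\tr\rho\log\rho.
\]
\end{theorem}

\begin{definition}
An \emph{equilibrium state} is a maximizer $\rho$ of $\mathcal{F}$ for $K=L_1T+L_2Q$. Its \emph{symmetry group} is its stabilizer in the compact group $\Og(d)$, acting by conjugation.
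\end{definition}

\section{The Solution for $L_2<0$}

\subsection{The Free Energy}

Let $\Delta$ be the set of probability vectors in $\mathbb{R}^d$, and define $F\colon\Delta\to\mathbb{R}$ by
\[
F(x)=\frac{L_1}{2}\sum_{i=1}^dx_i^2+\frac{L_2}{2}\sum_{i=1}^dx_ix_{i'}-\sum_{i=1}^dx_i\log x_i.
\]
For a partition $\lambda$ with at most $d$ parts we write $\bar\lambda=(\lambda_i-\lambda_{i'})_{1\leq i\leq m}$.

\begin{theorem}
\label{TheoFree}
Let $d\geq2$ and $L_2\leq0$. The largest eigenvalue of $-nH_n$ on $V(\lambda)\otimes S(\lambda)$ is
\[
e(\lambda)=a\,c(\lambda)-\frac{L_2}{2}\big(\kappa(\bar\lambda)-(d-1)n\big).
\]
Moreover $\log Z_n=n\max_\Delta F+O(\log n)$. In particular, $\Phi=\max_\Delta F$.
\end{theorem}

The following lemma is all we need to know about the branching rule.

\begin{lemma}
\label{LemBranch}
The largest eigenvalue of $C$ on $V(\lambda)$ is $\kappa(\bar\lambda)$.
\end{lemma}

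\begin{proof}
Choose a basis $f_1,\dots,f_d$ of $V$ in which the invariant bilinear form is $(f_i,f_j)=\delta_{i'j}$. The upper triangular matrices in $\mathfrak{so}_d$ then form a Borel subalgebra, and a weight $\gamma$ of $\GL(d)$ restricts to $(\gamma_i-\gamma_{i'})_{1\leq i\leq m}$. Hence the highest weight vector of $V(\lambda)$ is a highest weight vector for $\mathfrak{so}_d$ of weight $\bar\lambda$, and $\kappa(\bar\lambda)$ is an eigenvalue.

Now let $\mu$ be the highest weight of any constituent. It is the restriction of a weight $\gamma$ of $V(\lambda)$, and $\gamma$ lies in the convex hull of the permutations of $\lambda$. So a sum of $j$ distinct coordinates of $\gamma$ lies between $\lambda_{1'}+\dots+\lambda_{j'}$ and $\lambda_1+\dots+\lambda_j$. It follows that
\[
|\mu_1|+\dots+|\mu_j|\leq\bar\lambda_1+\dots+\bar\lambda_j\qquad\text{for }1\leq j\leq m.
\]
In the sum
\[
\kappa(\bar\lambda)-\kappa(\mu)=\sum_{i=1}^m\big(\bar\lambda_i-|\mu_i|\big)\big(\bar\lambda_i+|\mu_i|+d-2i\big)
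\]
the first factors therefore have non-negative partial sums. The second factors are non-negative and weakly decreasing. Summation by parts shows that the sum is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoFree}]
Since $L_2\leq0$, the first statement follows from~\eqref{eqHam} and Lemma~\ref{LemBranch}.

As $H_n$ commutes with $\Symn$, this eigenvalue has multiplicity at least $\dim S(\lambda)$. Therefore
\[
\sum_\lambda\dim S(\lambda)\,e^{e(\lambda)/n}\leq Z_n\leq\sum_\lambda\dim V(\lambda)\dim S(\lambda)\,e^{e(\lambda)/n}.
\]
Using $\sum_{i=1}^m\bar\lambda_i^2=\sum_{i=1}^d\lambda_i^2-\sum_{i=1}^d\lambda_i\lambda_{i'}$ we obtain
\[
e(\lambda)=\frac{L_1}{2}\sum_{i=1}^d\lambda_i^2+\frac{L_2}{2}\sum_{i=1}^d\lambda_i\lambda_{i'}+O(n).
\]
There are at most $(n+1)^d$ summands, so~\eqref{eqDim} gives $\log Z_n=n\max_\lambda F(\lambda/n)+O(\log n)$.

By the rearrangement inequality, sorting the coordinates of $x$ does not increase $\sum_i x_ix_{i'}$. Thus $F$ has a maximizer with $x_1\geq\dots\geq x_d$. Put $\lambda_i=\lfloor nx_i\rfloor$ for $i\geq2$ and choose $\lambda_1$ such that $\lambda\vdash n$. Then $nF(\lambda/n)=nF(x)+O(\log n)$, which finishes the proof.
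\end{proof}

\subsection{The maximizers}

From now on we assume $d\geq4$ and $L_2<0$.

For $x\in\Delta$ and $1\leq i\leq m$ we call $(u_i,v_i)=(x_i,x_{i'})$ the $i^{\text{th}}$ \emph{pair} and $s_i=u_i+v_i$ its \emph{mass}. A pair is \emph{polarized} if $u_i\neq v_i$. For odd $d$ there is one further coordinate $w=x_{m+1}$. For even $d$ all terms involving $w$ are to be omitted.

The function $F$ is invariant under permuting the pairs and under exchanging the two entries of a pair. We may therefore assume that $x$ is \emph{normalized}, meaning that $u_i\geq v_i$ for all $i$ and $s_1\geq\dots\geq s_m$.

\begin{theorem}
\label{TheoTypes}
Every normalized maximizer of $F$ is of one of the following four types.
\begin{itemize}
\item[$-$] Type D (disordered): all coordinates equal $1/d$.
\item[$-$] Type U (unitary): all pairs are equal and polarized.
\item[$-$] Type M (mixed): all pairs are polarized, the pairs $2,\dots,m$ are equal, and $s_1>s_2$.
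\item[$-$] Type P (planar): the first pair is polarized, and the other $d-2$ coordinates are equal.
\end{itemize}
\end{theorem}

We will see in Theorem~\ref{TheoRay} that each type occurs for every $d\geq4$.

For the proof we first optimize within each pair. With $y_i=u_i-v_i$ we have
\begin{equation}
\label{eqPairs}
F(x)=\sum_{i=1}^m\Big(\frac a4s_i^2+\frac b4y_i^2-u_i\log u_i-v_i\log v_i\Big)+\chi(w),\qquad \chi(w)=\frac a2w^2-w\log w.
\end{equation}
Let $\psi(s)$ be the maximum of the expression in parentheses over all pairs of mass $s$. For $h>0$ define
\[
g(h)=\frac{h\sinh h\cosh h-\sinh^2h}{h\sinh h\cosh h-h^2},\qquad \varepsilon(h)=h\coth h-1.
\]
Note that $\varepsilon$ is an increasing bijection of $(0,\infty)$.

\begin{lemma}
\label{LemG}
\begin{enumerate}
\item The function $g$ is strictly increasing, and $\frac12<g<1$.
\item As $h\to0$ we have $g-\frac12=\varepsilon/10+O(\varepsilon^2)$.
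\item If $\varepsilon<5$, then $g-\frac12\leq\varepsilon/(10-2\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_k=(2h)^{2k}/(2k-1)!$. Then $4h\sinh h\cosh h=\sum_{k\geq1}p_k$, $4\sinh^2h=\sum_{k\geq1}p_k/k$ and $4h^2=p_1$. Thus
\[
g(h)=\frac{\sum_{k\geq2}(1-1/k)\,p_k}{\sum_{k\geq2}p_k}.
\]
\begin{enumerate}
\item This is the mean of $1-1/k$ for the probability distribution on $k\geq2$ proportional to $p_k$, which gives the bounds. Moreover $hg'(h)$ is the covariance of $1-1/k$ and $2k$. Both are strictly increasing in $k$, so the covariance is positive.

\item The series gives $g-\frac12=h^2/30+O(h^4)$, and $\varepsilon=h^2/3+O(h^4)$.

\item For $k\geq3$ we have
\[
\Big(\frac12-\frac1k\Big)p_k=\frac{k-2}{2k(2k-1)(2k-2)}\,4h^2p_{k-1}.
\]
The fraction equals $\frac1{120}$ for $k=3$ and $\frac1{168}$ for $k=4$, and it is less than $\frac1{144}$ for $k\geq5$. Hence $g-\frac12\leq h^2/30$. Lambert's continued fraction $h\coth h=1+h^2/(3+h^2/(5+\cdots))$ gives $\varepsilon\geq h^2/(3+h^2/5)$. For $\varepsilon<5$ this means $h^2\leq15\varepsilon/(5-\varepsilon)$, and the claim follows.\qedhere
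\end{enumerate}
\end{proof}

\begin{lemma}
\label{LemPair}
For each $s>0$ there is a unique optimal pair of mass $s$ with $y=u-v\geq0$.
\begin{enumerate}
\item If $bs\leq2$, then $y=0$, $\psi(s)=2\chi(s/2)$, and $\psi''(s)=\frac a2-\frac1s<0$.
\item If $bs>2$, then $y=2h/b$, where $h>0$ is determined by $h\coth h=bs/2$. In this case
\[
\psi(s)=\frac{as^2}{4}-\frac{h^2}{b}+s\log\frac{2\cosh h}{s},\qquad
\psi'(s)=\frac{as}{2}-1+\log\frac{b\sinh h}{h},\qquad
\psi''(s)=\frac{a+b\,g(h)}{2}.
\]
\item The function $\psi'$ is continuous and strictly convex on $(0,\infty)$.
\end{enumerate}
At $bs=2$ the second derivative is understood from the left.
\end{lemma}

\begin{proof}
For fixed $s$, the derivative of a summand of~\eqref{eqPairs} with respect to $y$ is $by/2-\artanh(y/s)$. This is a strictly concave function of $y\in[0,s)$. It vanishes at $0$ with slope $b/2-1/s$ and tends to $-\infty$ as $y\to s$. So the unique maximizer is $y=0$ if $bs\leq2$, and it is the positive root of $y=s\tanh(by/2)$ otherwise.

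In the first case the formulas are immediate, and $\frac a2-\frac1s<\frac b2-\frac1s\leq0$.

In the second case put $h=by/2$. Then $u=se^{h}/(2\cosh h)$ and $v=se^{-h}/(2\cosh h)$, which gives the formula for $\psi$. Since the derivative with respect to $y$ vanishes at the optimum, we have
\[
\psi'(s)=\frac{as}{2}-1-\frac12\log(uv),\qquad uv=\frac{h^2}{b^2\sinh^2h}.
\]
Differentiating once more, and using $ds/dh=\frac2b(\coth h-h/\sinh^2h)$, we obtain the formula for $\psi''$.

If $b\leq0$ only the first case occurs, and the last statement is clear. If $b>0$ the two formulas for $\psi'$ agree at $s=2/b$. The function $\psi''$ is strictly increasing on both sides of this point, on the right by Lemma~\ref{LemG}. At the point itself it jumps upwards, from $\frac a2-\frac b2$ to $\frac a2+\frac b4$. Thus $\psi'$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoTypes}]
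Let $x$ be a normalized maximizer. All its coordinates are positive, because $-t\log t$ has infinite slope at $0$. Each pair is the optimal one for its mass, and the masses and $w$ maximize
\begin{equation}
\label{eqReduced}
\psi(s_1)+\dots+\psi(s_m)+\chi(w)\qquad\text{subject to}\quad s_1+\dots+s_m+w=1.
\end{equation}
In particular $\psi'(s_1)=\dots=\psi'(s_m)$. A strictly convex function takes each value at most twice, so there are at most two distinct masses.

Suppose that $s_1=s_2>s_m$. As $\psi'$ is strictly convex and $\psi'(s_1)=\psi'(s_m)$, it is strictly increasing near $s_1$. Then replacing $(s_1,s_2)$ by $(s_1+\delta,s_2-\delta)$ for a small $\delta>0$ increases~\eqref{eqReduced}, a contradiction. Therefore $s_2=\dots=s_m$, and the pairs $2,\dots,m$ are equal.

Next suppose that $d$ is odd and that some pair is of the form $(u,u)$. Exchanging one of its entries with $w$ changes $F$ by $-\frac{L_2}{2}(u-w)^2$. Since $L_2<0$ and $x$ is a maximizer, $w=u$.

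We now distinguish three cases. If $bs_2>2$, then $x$ is of type U or M. If $bs_1>2\geq bs_2$, it is of type P. If $bs_1\leq2$, no pair is polarized and $\psi'$ is strictly decreasing on $(0,s_1]$. So all masses are equal, and $x$ is of type D.
\end{proof}

\begin{corollary}
The free energy is the maximum of $\psi(s_1)+(m-1)\psi(s_2)+\chi(w)$ subject to $s_1+(m-1)s_2+w=1$. This is a problem in one variable for even $d$ and in two variables for odd $d$.
\end{corollary}

\subsection{The Phase Transitions}

We begin with the region in which~\eqref{eqReduced} is a concave problem.

\begin{theorem}
\label{TheoExplicit}
Let $L_1\leq0$. Then $F$ has a unique normalized maximizer.
\begin{enumerate}
\item If $b\leq d$, it is of type D, and $\Phi=\frac{a}{2d}+\log d$.
\item If $b>d$ and $d$ is even, it is of type U, and
\[
\Phi=\frac{a}{2d}-\frac{dh^2}{2b}+\log(d\cosh h),\qquad\text{where } h\coth h=\frac bd.
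\]
\item If $b>d$ and $d$ is odd, it is of type U, and $\Phi=m\psi(s)+\chi(w)$. Here $s=\frac2bh\coth h$ and $w=1-ms$, and $h$ is the unique positive solution with $w>0$ of
\[
a\Big(\frac s2-w\Big)+\log\frac{bw\sinh h}{h}=0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $bs>2$ we have $\psi''(s)<\frac{a+b}{2}=L_1\leq0$, because $g<1$. So $\psi$ is strictly concave. The function $\chi$ is strictly concave as well, because $a<0$. Thus~\eqref{eqReduced} has a unique maximizer, which is its only interior critical point. By symmetry all its masses are equal.

If $b\leq d$, then $\psi'(2/d)=\chi'(1/d)$, so the uniform vector gives this critical point. If $b>d$, the uniform vector is not a maximizer, since the optimal pair of mass $2/d$ is polarized. The maximizer is then of type U. For even $d$ we have $\Phi=m\psi(2/d)$. For odd $d$ the stated equation is $\psi'(s)=\chi'(w)$.
\end{proof}

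\begin{example}
Consider spin $\frac32$, that is $d=4$, with $L_1=0$ and $L_2=-\beta$. Then
\[
\Phi=\begin{cases}\log4-\beta/8&\text{if }\beta\leq4,\\ \log(4\cosh h)-\beta/8-2h^2/\beta&\text{if }\beta>4,\text{ where }h\coth h=\beta/4.\end{cases}
\]
As $\beta\to\infty$ the free energy tends to $\log2$.
\end{example}

Next we follow the line $b=d$ into the region $L_1>0$.

\begin{theorem}
\label{TheoTri}
Let $b=d$. There is a number $a_*$ such that the uniform vector maximizes $F$ if and only if $a\leq a_*$. For $a<a_*$ it is the only maximizer. Moreover:
\begin{enumerate}
\item If $d\leq8$, then $a_*=(6-d)/2$, and the uniform vector is the only maximizer for $a=a_*$ too.
\item If $d\geq9$, then $-d\leq a_*<(6-d)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The coefficient of $a$ in~\eqref{eqPairs} is $\frac14\sum_is_i^2+\frac12w^2$. It is minimal exactly when all $s_i=2/d$ and $w=1/d$. For $b=d$ the optimal pairs with these masses are not polarized. So if the uniform vector is a maximizer for some $a$, it is the only maximizer for every smaller $a$. The set of $a$ for which it is a maximizer is closed, and it contains $-d$ by Theorem~\ref{TheoExplicit}.

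To find its endpoint we consider the vectors of type P whose first pair is optimal for its mass. They are parametrized by $0<\varepsilon<(d-2)/2$. The first pair has mass $s=2(1+\varepsilon)/d$, so that $\varepsilon=\varepsilon(h)$, and the other coordinates equal
\[
z=\frac1d\Big(1-\frac{2\varepsilon}{d-2}\Big).
\]
Let $G(\varepsilon)=\psi(s)+(d-2)\chi(z)$ be the value of $F$ at this vector. Then $G(0)$ is the value at the uniform vector. By Lemma~\ref{LemPair},
\[
\frac d2G'(\varepsilon)=\psi'(s)-\chi'(z)=\frac{a\varepsilon}{d-2}+\log\Big(1-\frac{2\varepsilon}{d-2}\Big)+\log\frac{\sinh h}{h}.
\]
Thus $G'(0)=0$. The derivative of the last term with respect to $\varepsilon$ is $g(h)$, so
\begin{equation}
\label{eqSecond}
\frac d2G''(\varepsilon)=\frac{a-(6-d)/2}{d-2}+\Big(g(h)-\frac12\Big)-\frac{4\varepsilon}{(d-2)(d-2-2\varepsilon)}.
\end{equation}
For $a>(6-d)/2$ this is positive near $0$. Hence $a_*\leq(6-d)/2$.

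Now let $a=(6-d)/2$. By Lemma~\ref{LemG}, the right hand side of~\eqref{eqSecond} is
\[
\Big(\frac1{10}-\frac4{(d-2)^2}\Big)\varepsilon+O(\varepsilon^2).
\]
For $d\geq9$ this is positive for small $\varepsilon>0$. So the uniform vector is not a maximizer, which proves the second statement.

For $d\leq8$ we have $\varepsilon<3$, and Lemma~\ref{LemG} gives
\[
g(h)-\frac12\leq\frac{\varepsilon}{10-2\varepsilon}<\frac{\varepsilon}{9-3\varepsilon}\leq\frac{4\varepsilon}{(d-2)(d-2-2\varepsilon)}.
\]
Thus $G(\varepsilon)<G(0)$ on the whole range, and no maximizer is of type P. Finally, for $bs>2$ we have $\psi''(s)>\frac a2+\frac b4=\frac32>0$. If two pairs were polarized, moving mass between them would therefore increase~\eqref{eqReduced}. This excludes the types U and M, and the first statement follows from Theorem~\ref{TheoTypes}.
\end{proof}

\begin{remark}
Fix $a<a_*$. For $b\leq d$ the uniform vector is the only maximizer, because the coefficient of $b$ in~\eqref{eqPairs} is non-negative and vanishes there. For $b>d$ it is not a maximizer. By compactness, all maximizers tend to it as $b$ decreases to $d$. In this sense the transition at $b=d$ is continuous. At $a=(6-d)/2$ the term of order $h^4$ in $G$ changes sign, which is the usual condition for a tricritical point. By Theorem~\ref{TheoTri}, the line of continuous transitions reaches this point exactly when $d\leq8$.
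\end{remark}

We complete this section by showing that the list in Theorem~\ref{TheoTypes} cannot be shortened.

\begin{theorem}
\label{TheoRay}
Let $(L_1,L_2)=(\beta\eta,-\beta)$, where $\eta>0$ is sufficiently small. Then there are $\beta_1<\beta_2<\beta_3<\beta_4$ at which all normalized maximizers are of type D, U, M and P respectively.
\end{theorem}

\begin{proof}
We assume $\eta<\frac12$ and consider the four types separately.
\begin{enumerate}
\item Let $\beta_1=\frac14$. The Hessian of $F$ is at most $|L_1|+|L_2|-1<0$ times the identity. The uniform vector is a critical point on $\Delta$, so it is the only maximizer.

\item Let $\beta_2=2d$. For $\eta=0$ there is a unique normalized maximizer, and it is of type U by Theorem~\ref{TheoExplicit}. Its common mass $s$ satisfies $bs>2$ and $\psi''(s)<0$. These two inequalities persist on a fixed interval around $s$ for all small $\eta$. By compactness, the masses of every maximizer lie in this interval when $\eta$ is small. As the values $\psi'(s_i)$ agree, the masses are equal.

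\item Let $\beta_3=d/\eta$. Then $L_1=d$, and $L_2\to-\infty$ as $\eta\to0$. Every limit point of normalized maximizers satisfies $\sum_ix_ix_{i'}=0$, and it maximizes the remaining terms of $F$ under this constraint. So it has $v_i=w=0$, and $(u_1,\dots,u_m)$ maximizes
\[
\frac d2\sum_{i=1}^mu_i^2-\sum_{i=1}^mu_i\log u_i
\]
among probability vectors in $\mathbb{R}^m$. Such a maximizer has positive coordinates. It is not uniform, because $m\geq2$ and the Hessian at the uniform vector is $d-m>0$ times the identity. Since $b\to\infty$, every normalized maximizer satisfies $s_1>s_m>2/b$ for small $\eta$. By Theorem~\ref{TheoTypes} it is of type M.

\item Now fix $\eta$ and let $\beta\to\infty$. Every limit point of normalized maximizers maximizes $\eta\sum_ix_i^2-\sum_ix_ix_{i'}$, so $u_1\to1$. The partial derivatives of $F$ with respect to $u_1$ and $u_2$ agree at a maximizer, which gives
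\[
\log(u_1/u_2)=L_1(u_1-u_2)+L_2(v_1-v_2)=\beta\big(\eta+o(1)\big).
\]
Thus $bs_2\leq2bu_2\to0$, while $bs_1\to\infty$. For all large $\beta$ the maximizers are of type P.\qedhere
\end{enumerate}
\end{proof}

\subsection{Properties of the Gibbs States}
\label{SubGibbs}

For $x\in\Delta$ let $\rho(x)$ be the block diagonal density matrix with blocks
\[
\frac12\begin{pmatrix}s_j&-\mathrm{i}y_j\\ \mathrm{i}y_j&s_j\end{pmatrix}\qquad(1\leq j\leq m),
\]
followed by the entry $w$ if $d$ is odd. Its eigenvalues are the coordinates of $x$.

\begin{theorem}
\label{TheoGibbs}
The equilibrium states are exactly the $\Og(d)$-conjugates of the matrices $\rho(x)$, where $x$ is a normalized maximizer of $F$. Their symmetry groups are as follows.
\begin{center}
\begin{tabular}{|c|l|}
\hline
type&symmetry group\\
\hline
D&$\Og(d)$\\
U&$\Ug(m)\times\Og(d-2m)$\\
M&$\Ug(1)\times\Ug(m-1)\times\Og(d-2m)$\\
P&$\Ug(1)\times\Og(d-2)$\\
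\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
From the definitions of $T$ and $Q$ we obtain
\[
\mathcal{F}(\rho)=\frac{L_1}{2}\tr\rho^2+\frac{L_2}{2}\tr\rho\bar\rho-\tr\rho\log\rho,
\]
where $\bar\rho=\rho^{\mathsf T}$ is the entrywise complex conjugate. In particular $\mathcal{F}(\rho(x))=F(x)$.

Let $\rho$ have eigenvalues $x_1\geq\dots\geq x_d$, and consider $\tr\rho\sigma$ as $\sigma$ runs over the unitary conjugates of $\rho$. At a minimum the derivative vanishes, which means that $\sigma$ commutes with $\rho$. By the rearrangement inequality the minimum equals $\sum_ix_ix_{i'}$. (This is the classical trace inequality of von Neumann.) Since $\bar\rho$ is one of these conjugates and $L_2<0$, we get $\mathcal{F}(\rho)\leq F(x)$, and equality forces $\rho$ and $\bar\rho$ to commute. Thus $\max\mathcal{F}=\max F$.

Now let $\rho$ be an equilibrium state, and write $\rho=A+\mathrm{i}B$ with $A$ real symmetric and $B$ real skew-symmetric. As $\rho$ and $\bar\rho$ commute, so do $A$ and $B$. Bringing $B$ into its real normal form on each eigenspace of $A$, we obtain an orthogonal decomposition of $\mathbb{R}^d$ into planes, on which $\rho$ has blocks as above, and lines.

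We claim that $\rho$ has the same eigenvalue on all the lines. Suppose that two of them have eigenvalues $u\neq v$. Replace this diagonal $2\times2$ block by the block with $s=u+v$ and $y=u-v$. This preserves the spectrum and decreases $\tr\rho\bar\rho$ by $(u-v)^2$, so it increases $\mathcal{F}$, a contradiction. We can therefore combine the lines into unpolarized pairs, with one line left over if $d$ is odd. So $\rho$ is conjugate to $\rho(x)$ for some normalized $x$, and this $x$ maximizes $F$.

An element of $\Og(d)$ fixes $\rho(x)$ if and only if it commutes with $A$ and $B$. For $r$ equal polarized pairs, $B$ is a non-zero multiple of a complex structure on their span, and they contribute a factor $\Ug(r)$. On the kernel of $B$ the matrix $A$ is scalar, so the kernel contributes its full orthogonal group. The table now follows from Theorem~\ref{TheoTypes}.
\end{proof}

\begin{corollary}
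Suppose that $F$ has a unique normalized maximizer $x$, as is the case for $L_1\leq0$. Then the Gibbs states converge to
\[
\int_{\Og(d)}\big(k\rho(x)k^{-1}\big)^{\otimes\infty}\,dk,
\]
where $dk$ is the Haar probability measure.
\end{corollary}

\begin{proof}
By Theorems~\ref{TheoFSV} and~\ref{TheoGibbs}, every limit point is a mixture of product states over the orbit of $\rho(x)$. It is invariant under $\Og(d)$, so it equals its average over $\Og(d)$, which is the stated mixture. By compactness the whole sequence converges.
\end{proof}

\begin{remark}
For even $d$, the symmetry groups of types U and M are contained in $\SO(d)$. The orbit of equilibrium states then has two components, distinguished by the sign of the Pfaffian of $B$. For type P the orbit is connected. Along the ray of Theorem~\ref{TheoRay} this discrete symmetry is thus broken at intermediate temperatures and restored at low temperatures.
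\end{remark}

\section{Outlook}

\subsection{Open problems}

We leave the following questions open.
\begin{itemize}
\item Does every ray in the half-plane $L_2<0$ contain at most three phase transitions?
\item How does $a_*$ behave as $d\to\infty$?
\item What is the term of order $\log n$ in Theorem~\ref{TheoFree}? With our method this would require the multiplicities of the constituents of $V(\lambda)$ whose highest weight is close to $\bar\lambda$.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Bjornberg}
J.~E. Bj\"ornberg.
\newblock The free energy in a class of quantum spin systems and interchange processes.
\newblock {\em J. Math. Phys.}, 57:073303, 2016.

\bibitem{BFU}
J.~E. Bj\"ornberg, J.~Fr\"ohlich, and D.~Ueltschi.
\newblock Quantum spins and random loops on the complete graph.
\newblock {\em Comm. Math. Phys.}, 375:1629--1663, 2020.

\bibitem{FSV}
M.~Fannes, H.~Spohn, and A.~Verbeure.
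\newblock Equilibrium states for mean field models.
\newblock {\em J. Math. Phys.}, 21:355--358, 1980.

\bibitem{GW}
R.~Goodman and N.~R. Wallach.
\newblock {\em Symmetry, representations, and invariants}, volume 255 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 2009.

\bibitem{Penrose}
O.~Penrose.
\newblock Bose-Einstein condensation in an exactly soluble system of interacting particles.
\newblock {\em J. Stat. Phys.}, 63:761--781, 1991.

\bibitem{RW}
G.~A. Raggio and R.~F. Werner.
\newblock Quantum statistical mechanics of general mean field systems.
\newblock {\em Helv. Phys. Acta}, 62:980--1003, 1989.

\bibitem{Ryan}
K.~Ryan.
\newblock On a class of orthogonal-invariant quantum spin systems on the complete graph.
\newblock {\em Int. Math. Res. Not. IMRN}, 2023.

\bibitem{SJZ}
A.~Solymos, D.~Jakab, and Z.~Zimbor\'as.
\newblock Extendibility of {B}rauer states.
\newblock Preprint, 2024.

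\bibitem{Toth}
B.~T\'oth.
\newblock Phase transition in an interacting {B}ose system. {A}n application of the theory of {V}entsel' and {F}reidlin.
\newblock {\em J. Stat. Phys.}, 61:749--764, 1990.

\end{thebibliography}
\end{document}
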